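\documentclass[a4paper]{article}

\usepackage[english]{babel}
\usepackage{amsmath,amssymb,cite}
\usepackage{algorithm}
\usepackage[noend]{algorithmic}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}

\begin{document}

\title{Binary Search in Graphs with Many Targets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A single target in a graph with $n$ vertices can be detected with about $\log n$ queries that reveal the direction to it [Emamjomeh-Zadeh et al., \emph{STOC}, 2016]. For several targets, [Deligkas et al., \emph{Algorithmica}, 2019] proved linear lower bounds when each response refers to an adversarially chosen or to a uniformly random target, and asked what a query must satisfy to allow efficient detection. We show that it suffices to direct to the \emph{nearest} target, and we study the query complexity under this rule. (a)~With at most $k$ targets, $k\log(en/k)+1$ queries detect one of them in every weighted graph. For $k\leq n^{1/25}$ this is optimal up to a constant factor, even for randomized algorithms. (b)~In unweighted graphs, with vertex and edge queries, the dependence on $k$ eventually stops: for an arbitrary number of targets the randomized complexity is $2^{(\log n)^{1/2+o(1)}}$. In planar graphs it is polylogarithmic, whereas deterministic algorithms need $\Omega(\sqrt n)$ queries. (c)~In the random-target model of Deligkas et al., $O(\log n)$ direction-distance queries detect \emph{all} targets in any graph, for any constant number of targets with constant probabilities. The previous bound was $O(\log^3 n)$, for two targets with unequal probabilities.\newline

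\textbf{Keywords:} binary search, graph, multiple targets, randomized algorithm, query complexity, lower bound.
\end{abstract}

\section{Introduction}

Binary search locates a hidden vertex of a path by asking on which side of a queried vertex it lies. The same strategy works in trees~\cite{OP06}. Emamjomeh-Zadeh, Kempe, and Singhal~\cite{EKS16} extended it to all connected graphs with positive edge weights. In their model a query at a vertex $v$ either confirms that $v$ is the target or returns the first edge of a shortest path to it. Their algorithm queries a vertex with the smallest total distance to the remaining candidates, and every direction it receives discards at least half of them.

This result has been developed in several ways. There are algorithms that tolerate wrong responses~\cite{EKS16,DTUW19}, that choose their queries faster~\cite{DLU21}, and that follow a moving target~\cite{EKMS20,JK26}. It also underlies a general framework for interactive learning~\cite{EK17}, in which the vertices are classifiers, rankings, or clusterings, and a response is a local correction by a user. All these works concern a single target.

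Searching for several targets at once was proposed as an open problem in~\cite{EKS16} and first studied by Deligkas, Mertzios, and Spirakis~\cite{DMS19}. The difficulty is that a response does not say which target it refers to, so the candidates' sets of two responses cannot be intersected. If an adversary selects the target of each response, then linearly many queries are needed on a path. If the target is selected uniformly at random, then deterministic algorithms need linearly many queries on a cycle~\cite{DMS19}. For randomly selected targets in general graphs, the positive results of~\cite{DMS19} assume two targets, one of which is selected more often. The second target is then detected with $O(\Delta\log^2 n)$ direction queries, where $\Delta$ is the maximum degree and ties are broken at random, or with $O(\log^3 n)$ queries that also report distances. More targets are handled there only by queries that let the algorithm prescribe a set from which the target must be selected. Deligkas et al.\ ask which minimal requirements on the queries make it possible to detect even one target when there is no bias.

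In this paper we study a simple rule that treats all targets alike: \emph{the response directs to a nearest target}. It is the answer that a driver expects when asking for a petrol station. In interactive learning it describes a user who would accept several models and corrects a proposal towards the closest one. It also arises when a rumour starts simultaneously at several sources and a queried vertex reports from whom it first heard it (cf.~\cite{PTV12}). With one target it is exactly the model of~\cite{EKS16}.

Under this rule the task is a form of local search~\cite{Ald83,LTT89} for the function ``distance to the nearest target''. For general functions, local search needs polynomially many queries even when the values are revealed~\cite{Ald83}. Our function has more structure, but its values are hidden and only its directions of descent can be seen.

\subsection{Our contribution}

In Section~\ref{sec:upper} we prove that $k\log(en/k)+1$ direction queries detect one of at most $k$ targets in every weighted graph, even if ties are broken adversarially. If a target disappears once it is detected, then $k\log(en/k)+k$ queries detect all of them. The proof applies the median argument of~\cite{EKS16} to a family of candidate target \emph{sets}. We then return to the random-target model of~\cite{DMS19}. We show that, if each target is selected with probability at least $p$, then $O(p^{-5}\log n)$ direction-distance queries detect all targets with high probability. Thus distances remove the need for a bias, as well as the restriction to two targets.

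Describing one target takes only $\log n$ bits, and additional targets might be expected to make the search easier. In Section~\ref{sec:lower} we prove that the factor $k$ is nevertheless necessary: for $k\leq n^{1/25}$, every randomized algorithm needs $\Omega(k\log n)$ queries to detect even one target. In the worst case, therefore, the first target costs as much as all of them, up to a constant factor.

This lower bound uses weights that grow exponentially with $k$, and unweighted graphs behave differently. There we allow both vertex-direction and edge-direction queries, as in~\cite[Section~4.2]{DMS19}. For an arbitrary and unknown number of targets, we prove that the randomized query complexity lies between
\[
2^{\Omega(\sqrt{\log n})}\qquad\text{and}\qquad 2^{O(\sqrt{\log n\,\log\log n})}.
\]
The lower bound is given in Section~\ref{sec:lower} and the algorithm in Section~\ref{sec:unweighted}. In planar graphs polylogarithmically many queries suffice. Both algorithms need randomization, since deterministic algorithms require $\Omega(\sqrt n)$ queries already in planar graphs.

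\subsection{Our Model and Notation}

Throughout, $G=(V,E)$ is a known connected undirected graph with $n\geq 2$ vertices and positive edge weights $w$. It is \emph{unweighted} if all weights are $1$. We write $d$ for the distance, $N(v)$ for the set of neighbors of $v$, and $B(v,r)=\{z:d(v,z)\leq r\}$. For a non-empty set $X$ let $d(v,X)=\min_{x\in X}d(v,x)$. The function $\log$ has base~$2$, and \emph{with high probability} means with probability $1-n^{-\Omega(1)}$.

A non-empty set $T\subseteq V$ of \emph{targets} is fixed in advance and unknown to the algorithm. We put $f(v)=d(v,T)$; note that $|f(u)-f(v)|\leq d(u,v)$. A neighbor $u$ of $v$ is a \emph{correct direction} at $v$ if $f(u)=f(v)-w(vu)$. We use three types of queries.
\begin{itemize}
\item A \emph{direction query} at $v$ reports that $v\in T$ or, if this is not so, returns a correct direction at $v$. An adversary chooses among the correct directions.
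\item An \emph{edge-direction query} at a pair $(v,u)$ of adjacent vertices tells whether $u$ is a correct direction at $v$.
\item An \emph{all-directions query} at $v$ returns all correct directions at $v$.
\end{itemize}
The last type can simulate the other two under any tie-breaking rule, and we use it only for lower bounds. A target is \emph{detected} when it is queried; an algorithm that merely names a target can do this with one more query.

\section{Detecting $k$ Targets in Arbitrary Graphs}\label{sec:upper}

\subsection{The Median of a Family of Target Sets}

A response need not rule out any vertex as a target, apart from the queried one. However, it can be forced to rule out half of the possible target sets. For singletons, the next lemma is the median lemma of~\cite{EKS16}.

\begin{lemma}\label{lem:median}
Let $X_1,\ldots,X_r\subseteq V$ be non-empty sets with weights $\mu_i\geq0$. Let $v$ be a \emph{median} of these sets, i.e.\ a vertex that minimizes $\Phi(v)=\sum_i\mu_i\,d(v,X_i)$. Then, for every $u\in N(v)$, the sets with $d(u,X_i)=d(v,X_i)-w(vu)$ carry at most half of the total weight.
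\end{lemma}

\begin{proof}
Let $\mu^+$ be the weight of these sets and $\mu^-$ the weight of the others. Every set satisfies $d(u,X_i)\leq d(v,X_i)+w(vu)$. Hence $0\leq\Phi(u)-\Phi(v)\leq(\mu^--\mu^+)\,w(vu)$.
\end{proof}

We call a query \emph{unsuccessful} if it returns a direction.

\begin{theorem}\label{thm:family}
Let $\mathcal F$ be a known family of non-empty vertex sets with $T\in\mathcal F$. A deterministic algorithm detects a target after at most $\log|\mathcal F|$ unsuccessful direction queries. If every target is removed as soon as it is detected, then the algorithm detects all targets with at most $\log|\mathcal F|$ unsuccessful queries in total. If we only know that $|T|\leq k\leq n$, both bounds are at most $k\log(en/k)$.
\end{theorem}

\begin{proof}
We maintain the set $K$ of detected targets and a family $\mathcal S$ of proper supersets of $K$. Initially $K=\emptyset$ and $\mathcal S=\mathcal F$. In each step we query a median $v$ of the sets $X\setminus K$, $X\in\mathcal S$, with unit weights. If $v$ is a target, we add it to $K$ and keep the sets that properly contain the new $K$. If the response is a neighbor $u$, we keep the sets $X$ with $d(u,X\setminus K)=d(v,X\setminus K)-w(vu)$.

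As long as $K\neq T$ we have $T\in\mathcal S$. By Lemma~\ref{lem:median}, every unsuccessful query at least halves $|\mathcal S|$, which proves both bounds. Finally, there are at most $(en/k)^k$ sets of size at most $k$.
\end{proof}

For sets of size at most $k$ the algorithm runs in time $n^{O(k)}$.

\subsection{Direction-Distance Queries for Random Targets}

In this subsection only, we use the model of~\cite[Section~4.1]{DMS19}. Let $T=\{t_1,\ldots,t_k\}$. A \emph{direction-distance query} at $v$ selects $t_i$ with probability $p_i$, independently of the past. It returns $d(v,t_i)$ and, unless $v=t_i$, an adversarially chosen neighbor of $v$ on a shortest path to $t_i$. Detected targets are \emph{not} removed and continue to generate responses.

We filter out these responses statistically, and thereby simulate a query that directs to the nearest undetected target. The errors of the simulation are absorbed by multiplicative weights, as in~\cite{BH08,EKS16}.

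\begin{theorem}\label{thm:random}
Suppose that $p_i\geq p$ for all $i$, where $p>0$ is known, while $k$ and the $p_i$ may be unknown. In every weighted graph, all targets can be detected with high probability using $O(p^{-5}\log n)$ direction-distance queries.
\end{theorem}

\begin{proof}
Let $\kappa=\lfloor1/p\rfloor$, so that $k\leq\kappa$. We maintain a set $K$ of detected targets. When $t_i$ enters $K$, we query it $O(p^{-4}\log n)$ times and let $\hat p_i$ be the frequency of the distance $0$. By Hoeffding's inequality, with high probability $|\hat p_i-p_i|\leq p^2/8$ for all $i$. Assume this from now on. These errors add up to at most $p/8$.

While $K\neq T$, let $h(v)=d(v,T\setminus K)$. We \emph{measure} $h(v)$ as follows. We query $v$ a total of $O(p^{-2}\log(2/p))$ times. At most $\kappa$ distances can occur, so with probability at least $1-p/100$ the frequency of each is within $p/8$ of its probability. From the frequency of each distance $c$ we subtract $\hat p_i$ for every $t_i\in K$ with $d(v,t_i)=c$. The remainder is at least $3p/4$ if some target of $T\setminus K$ lies at distance $c$, and at most $p/4$ otherwise. So $h(v)$ is the smallest distance whose remainder exceeds $p/2$.

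To simulate a direction query at $v$ for the set $T\setminus K$, we query $v$ exactly $\lceil4/p\rceil$ times. If $v\notin K$ and the distance $0$ occurs, we report that $v$ is a target. Otherwise we measure $h$ at $v$ and at all returned neighbors. We respond with such a neighbor $u$ satisfying $h(u)=h(v)-w(vu)$, or with any neighbor if there is none. The response is correct if some query selected a nearest target of $T\setminus K$ and all measurements are right. Hence, given the past, it is wrong with probability at most $e^{-4}+(4/p+2)p/100<1/10$. A vertex is never falsely reported as a target.

Now give weight $1$ to each of the at most $n^\kappa$ non-empty sets $X$ with $|X|\leq\kappa$. We perform $M=\lceil7\kappa\log n\rceil$ rounds, stopping early if no set is left. Each round simulates a query at a weighted median of the sets $X\setminus K$. If it reports a target, we update $K$ and keep only the proper supersets of $K$. If it returns a direction, we halve the weight of every $X$ such that this direction is not correct for $X\setminus K$. By Lemma~\ref{lem:median}, this multiplies the total weight by at most $3/4$.

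With probability at least $1-e^{-M/50}$, at most $M/5$ responses are wrong. If in that case $K\neq T$ at the end, then the final weight of $T$ shows that
\[
2^{-M/5}\leq(3/4)^{M-\kappa}\,n^\kappa .
\]
Since $\log(4/3)>0.41$, this gives $M<7\kappa\log n$, a contradiction. The estimates $\hat p_i$ use $O(p^{-5}\log n)$ queries, and the rounds use $O(Mp^{-3}\log(2/p))$.
\end{proof}

\section{Lower Bounds}\label{sec:lower}

Our two randomized lower bounds come from one construction. We first describe an auxiliary problem in which values are visible but pointers may be slightly inaccurate. This inaccuracy lets us put independent instances in series. We then hide each inaccuracy at a random position of a long path, where it is explained by an extra target that the algorithm is unlikely to meet.

\subsection{Landscapes and their Composition}

Fix an integer $L\geq2$.

\begin{definition}
Let $H$ be a connected graph with positive integer weights. A \emph{landscape} on $H$ consists of a function $\varphi:V(H)\to\mathbb Z_{\geq0}$, a \emph{sink} of value $0$, and a \emph{pointer} $\pi(v)\in N(v)$ for every other vertex $v$, such that:
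\begin{enumerate}
\item[(i)] if $u=\pi(v)$, then $(1-1/L)\,w(vu)\leq\varphi(v)-\varphi(u)\leq w(vu)$;
\item[(ii)] every edge $vu$ that is not used by a pointer has $|\varphi(v)-\varphi(u)|<w(vu)$.
\end{enumerate}
A pointer is \emph{loose} if the second inequality of (i) is strict. A \emph{probe} at $v$ returns $\varphi(v)$ and $\pi(v)$, or reports that $v$ is the sink.
\end{definition}

A random landscape on a fixed graph is \emph{$(A,\delta)$-hard} if every algorithm that makes fewer than $A$ probes hits the sink with probability at most $\delta$. Here $A$ is a positive integer, and it suffices to consider deterministic algorithms. Its \emph{height} is the least integer $R\geq1$ that bounds all weights and all possible values.

\begin{lemma}\label{lem:compose}
Let an $(A,\delta)$-hard random landscape of height $R$ on a graph $H$ with $\nu$ vertices be given, and let $m,D$ be positive integers. Then there is an
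\[
\bigl(mA,\ m\delta+m^2A/D\bigr)\text{-hard}
\]
random landscape of height at most $(4L)^mR$ on a graph with $mD\nu+1$ vertices. If the given landscape has no loose pointers, then the new one has at most $m$. If every vertex of $H$ has at most $Y$ possible values, then every new vertex has at most $Y+1$.
\end{lemma}

\begin{proof}
Put $\lambda_0=0$ and $\lambda_s=2L(\lambda_{s-1}+R)$. By induction, $2\lambda_s\leq(4L)^sR$. The new graph consists of a \emph{hub} and $m$ \emph{stages}, each of which contains $D$ disjoint copies of $H$. Every vertex of stage $s$ is joined to the hub by an edge of weight $\lambda_s$. For $s\geq2$ it is also joined to every vertex of stage $s-1$ by an edge of weight $\lambda_s+\lambda_{s-1}$. We fix a vertex of $H$ and call it the \emph{entrance} of each copy.

In every stage $s$ we choose one \emph{good} copy uniformly at random and draw a landscape $\varphi_s$ for it. All these choices are independent. Let $y_s$ be the sink of $\varphi_s$ and let $y_0$ be the hub. The values and the pointers are as follows.
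\begin{itemize}
\item The hub has value $0$.
\item A vertex of stage $s$ outside the good copy has value $\lambda_s$ and points to the hub.
\item A vertex $x$ of the good copy of stage $s$ has value $1-\lambda_s+\varphi_s(x)$, which lies in $(-\lambda_s,0]$. If $x\neq y_s$, it keeps its pointer from $\varphi_s$.
\item For $1\leq s\leq m$, the vertex $y_{s-1}$ points to the entrance of the good copy of stage $s$.
\end{itemize}
The sink is $y_m$. After adding $\lambda_m-1$ to all values, it has value $0$, and all values and weights lie in $[0,2\lambda_m]$.

The pointers to the hub are not loose. The pointer of $y_{s-1}$ uses an edge of weight $\lambda_s+\lambda_{s-1}$, along which the value drops by at least $\lambda_s-\lambda_{s-1}-R-1$ and at most $\lambda_s$. So the drop falls short of the weight by at most $2\lambda_{s-1}+2R=\lambda_s/L$, which proves~(i). Condition~(ii) is clear inside the copies. For the other edges it follows because, before the shift, the values of stage $s$ lie in $(-\lambda_s,\lambda_s]$ and those of its good copy lie in $(-\lambda_s,0]$. The claims about loose pointers and possible values are immediate.

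Consider now a deterministic algorithm with fewer than $mA$ probes. For each stage $s$ we bound the probabilities of two events.

The first event is that the good copy of stage $s$ is probed at a time when $y_{s-1}$ has not yet been probed. Condition on all random choices except the position of this copy. Only the responses inside the copy and at $y_{s-1}$ depend on that position. Consider the run in which every probe in stage $s$ is answered as if its copy were not good, stopped when $y_{s-1}$ is probed. This run does not depend on the position, and it agrees with the true run until the good copy is probed. Hence the event has probability at most $mA/D$.

The second event is that $y_s$ is among the first $A-1$ probes made inside the good copy of stage $s$. Condition on all random choices except $\varphi_s$. The responses outside this copy do not depend on $\varphi_s$, so the event has probability at most $\delta$.

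Suppose that none of these $2m$ events occurs and that $y_m$ is probed. Then all of $y_1,\ldots,y_m$ are probed, and every stage receives at least $A$ probes. This is impossible, and the union bound completes the proof.
\end{proof}

\subsection{From Landscapes to Targets}

\begin{lemma}\label{lem:realize}
Let an $(A,\delta)$-hard random landscape of height $R$ on a graph $H$ with $\nu\geq2$ vertices be given, in which every vertex has at most $Y$ possible values. Then there is a graph $G$ with $O(\nu^2LY)$ vertices and edges and with integer weights at most $LR+1$, together with a random target set $T$, such that:
\begin{enumerate}
\item[(a)] $|T|$ exceeds the number of loose pointers by one;
\item[(b)] every algorithm with fewer than $A/2$ all-directions queries detects a target with probability at most $\delta+A/L$.
\end{enumerate}
Both properties remain true if all edges of $G$ are subdivided into edges of weight~$1$.
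\end{lemma}

\begin{proof}
Replace every edge $vu$ of $H$, say of weight $w$, by a \emph{road} $v=z_0,z_1,\ldots,z_L=u$ whose $L$ edges all have weight $w$. Given a landscape, we define a function $\psi$ on the resulting graph. For $v\in V(H)$ let $\psi(v)=L\varphi(v)$. If $vu$ is not used by a loose pointer, let
\[
\psi(z_i)=\min\{\psi(v)+iw,\ \psi(u)+(L-i)w\}.
\]
If $u=\pi(v)$ is a loose pointer, choose $a\in\{1,\ldots,L-1\}$ uniformly and independently, and let
\[
\psi(z_i)=\begin{cases}\psi(v)-iw&\text{if }i\leq a,\\ \psi(u)+(L-i)w&\text{if }i>a.\end{cases}
\]
We call $z_a$ a \emph{pit}. By~(i),
\[
0\leq\psi(z_a)-\psi(z_{a+1})=\psi(v)-\psi(u)-(L-1)w<w.
\]
Thus $\psi\geq0$, and along every edge $\psi$ changes by at most the weight of the edge. Every vertex other than the pits and the sink has an edge along which $\psi$ drops by the full weight. At a vertex of $H$, by~(i) and~(ii), the only such edge is the first edge of the road of its pointer.

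To complete $G$, consider every vertex $z$ and every value $c$ that $\psi(z)$ can take when $z$ is a pit or the sink. There are at most $2Y$ such values, each at most $LR$. For each of them we attach a leaf to $z$ by a pendant edge of weight $c+1$. The graph $G$ does not depend on the random choices. For every pit $z$, and for the sink $z$, we put into $T$ the leaf attached to $z$ with weight $\psi(z)+1$. This gives~(a).

Every vertex $z$ of a road satisfies $d(z,T)=\psi(z)+1$. Indeed, no path to a target is shorter, since $\psi$ drops by at most the weight of each edge. Following edges of full drop leads to a pit or to the sink, and hence gives a path of exactly this length.

We prove~(b) for $G$ and for its subdivision at once. Call a query \emph{bad} if it is made at a pit $z_a$, inside the edge $z_az_{a+1}$, or on a pendant edge at $z_a$ (including its leaf). We simulate the algorithm by probes. For a query at a vertex of $H$ or on one of its pendant edges, we probe that vertex. Any other query lies on a unique road or on a pendant edge attached to it, and we probe both ends of that road. We stop if the sink is probed. Otherwise we answer as follows.
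\begin{itemize}
\item At a vertex of $H$ we return the direction of its pointer.
\item On a pendant edge we return the direction towards the road.
\item Inside the road of a loose pointer we return the direction of that pointer.
\item Inside any other road the two probes determine $\psi$, and we return the correct directions.
\end{itemize}
These answers are correct for all queries that are not bad. The simulation makes fewer than $A$ probes, so it probes the sink with probability at most $\delta$. It is also independent of the positions of the pits, so each of its queries is bad with probability at most $1/(L-1)\leq2/L$. If there is no bad query and the sink is not probed, then the true run equals the simulated one and detects no target. This proves~(b).
\end{proof}

\subsection{Lower Bounds for Weighted and Unweighted Graphs}

For one target, $\Omega(\log n)$ queries are needed already on a path~\cite{EKS16}. Together with this fact, the next theorem shows that Theorem~\ref{thm:family} is tight up to a constant factor for all $k\leq n^{1/25}$.

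\begin{theorem}\label{thm:lb-weighted}
Let $2\leq k\leq n^{1/25}$. There is a weighted graph with at most $n$ vertices and a random set of at most $k$ targets such that every randomized algorithm with at most $\frac{k-1}{100}\log n$ all-directions queries detects a target with probability $o(1)$, as $n\to\infty$.
\end{theorem}

\begin{proof}
Let $h=\lfloor(\log n)/6\rfloor$ and let $H$ be the unweighted complete binary tree of depth $h$. We identify its vertices with binary words. The sink is a uniformly random leaf, $\varphi$ is the distance to it, and all pointers lead towards it. No pointer is loose.

We claim that this landscape is $(\lceil h/8\rceil,2^{-h/4})$-hard. After a probe at $x$, reveal the shortest prefix of the sink that is not a prefix of $x$, or the whole sink if it equals $x$. This determines the response. Given the past, the unrevealed bits are uniform, so a probe reveals more than $i$ new bits with probability at most $2^{-i}$. The number $\xi$ of new bits therefore satisfies
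\[
\mathbb E\bigl[2^{\xi/2}\mid\text{past}\bigr]\leq\sum_{i\geq1}2^{-i}\,2^{i/2}<3.
\]
By Markov's inequality, at most $h/8$ probes reveal all $h$ bits with probability at most $3^{h/8}2^{-h/2}\leq2^{-h/4}$. This proves the claim.

Apply Lemma~\ref{lem:compose} with $m=k-1$ and $D=L=2^h$, and then Lemma~\ref{lem:realize} with $\nu=O(kD^2)$ and $Y=2h+2$. There are at most $k$ targets and $O(k^2D^5h)=o(n)$ vertices. An algorithm with fewer than $(k-1)h/16$ queries succeeds with probability $O(k2^{-h/4}+k^2h2^{-h})=o(1)$. Finally, $h/16>(\log n)/100$ for large $n$.
\end{proof}

For unweighted graphs we cannot afford many stages, since the height grows exponentially with $m$. We use two stages and iterate the composition.

\begin{theorem}\label{thm:lb-unweighted}
There is an unweighted graph with at most $n$ vertices and a random target set such that every randomized algorithm needs $2^{\Omega(\sqrt{\log n})}$ all-directions queries to detect a target with constant probability.
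\end{theorem}

\begin{proof}
Let $j\geq1$ and $D=L=4^j$. The landscape with a single vertex is $(1,0)$-hard and has height $1$. Apply Lemma~\ref{lem:compose} to it $j$ times with $m=2$. After $i$ applications the landscape is $(2^i,\delta_i)$-hard, where $\delta_0=0$ and $\delta_i=2\delta_{i-1}+2^{i+1}/D$. Hence $\delta_j=j2^{j+1}/D$. The final graph has at most $(3D)^j$ vertices and height $R\leq(4L)^{2j}$.

Now apply Lemma~\ref{lem:realize} with $Y=R+1$ and subdivide all edges. This gives an unweighted graph with $2^{O(j^2)}$ vertices, in which fewer than $2^{j-1}$ queries succeed with probability at most $(2j+1)2^{-j}$. We may take $j=\Omega(\sqrt{\log n})$.
\end{proof}

Deterministic algorithms are much weaker.

\begin{theorem}\label{thm:lb-det}
If the number of targets is not restricted, then every deterministic algorithm needs $\Omega(\sqrt n)$ all-directions queries to detect a target, even in an unweighted planar graph.
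\end{theorem}

\begin{proof}
Take a cycle of length $2q$ and attach a path with $q$ edges to each of its vertices, so that $n=2q(q+1)$. On the cycle the adversary always returns the clockwise neighbor only, and on an attached path it returns the direction to the cycle. When a cycle vertex or its path is queried, the adversary marks both cycle edges at this vertex.

After at most $q/2$ queries, mark further edges until exactly $q$ are marked. Define $\psi$ on the cycle so that, in clockwise direction, it decreases by $1$ along marked edges and increases by $1$ along the others, and so that $\min\psi=0$. Then $\psi\leq q$. For each local minimum $v$ of $\psi$, place a target at distance $\psi(v)$ from $v$ on the path attached to $v$. Now $f=\psi$ on the cycle. No vertex with two marked edges is a local minimum, so all responses were correct and no target was queried.
\end{proof}

\section{Arbitrarily Many Targets in Unweighted Graphs}\label{sec:unweighted}

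In this section $G$ is unweighted, nothing is known about $T$, and both direction and edge-direction queries are available. Our algorithms halt as soon as a direction query hits a target.

\subsection{Jumping with Estimated Values}

Although $f$ is hidden, its differences can be estimated by sampling.

\begin{lemma}\label{lem:estimate}
Let $d(x,z)\leq r$ and $0<\varepsilon\leq1$. With $O(\varepsilon^{-2}\log n)$ edge-direction queries we can compute a number $g(z)$ such that, with probability at least $1-n^{-3}$,
\[
f(z)-f(x)\leq g(z)\leq f(z)-f(x)+\varepsilon r.
\]
\end{lemma}

\begin{proof}
The difference $f(z)-f(x)$ is the sum of the at most $r$ increments of $f$ along a shortest path from $x$ to $z$. Each increment lies in $\{-1,0,1\}$ and is determined by querying its edge in both directions. By Hoeffding's inequality, $O(\varepsilon^{-2}\log n)$ random edges of the path estimate the sum within $\varepsilon r/2$ with the stated probability. We add $\varepsilon r/2$ to this estimate.
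\end{proof}

We only accept moves whose gain is proportional to their length. For $0\leq\eta\leq1$ define the \emph{score} and the \emph{cone}
\[
\sigma_{x,\eta}(z)=f(z)-f(x)+\eta\,d(x,z),\qquad C_\eta(x)=\{z:\sigma_{x,\eta}(z)\leq0\}.
\]
These are the cones of Ekeland's variational principle~\cite{Eke74}. The triangle inequality gives
\begin{equation}\label{eq:lip}
|\sigma_{x,\eta}(y)-\sigma_{x,\eta}(z)|\leq2d(y,z)
\end{equation}
and, for $0\leq\gamma\leq1-\eta$,
\begin{equation}\label{eq:gain}
z\in C_{\eta+\gamma}(y)\quad\Longrightarrow\quad\sigma_{x,\eta}(z)\leq\sigma_{x,\eta}(y)-\gamma\,d(y,z).
\end{equation}
In particular, $y\in C_\eta(x)$ implies $C_{\eta+\gamma}(y)\subseteq C_\eta(x)$.

For $Z\subseteq B(x,r)$, the procedure $\textsc{Jump}(x,Z,\eta,r,\varepsilon)$ computes $g(z)$ for every $z\in Z\setminus\{x\}$ by Lemma~\ref{lem:estimate} and sets $g(x)=0$. It returns a vertex $y\in Z\cup\{x\}$ that minimizes $g(y)+\eta\,d(x,y)$. If the estimates are correct, then
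\begin{equation}\label{eq:jump}
y\in C_\eta(x)\qquad\text{and}\qquad\sigma_{x,\eta}(y)\leq\sigma_{x,\eta}(z)+\varepsilon r\quad\text{for all }z\in Z.
\end{equation}
We analyze the two algorithms below under the assumption that all estimates are correct, and we abort them if they exceed the resulting bounds. Both compute $n^{o(1)}$ estimates, so the assumption holds with high probability.

\subsection{Upper Bound for General Graphs}

Let
\[
\ell=\left\lceil\sqrt{\log n/\log\log n}\,\right\rceil,\qquad Q=\left\lceil(2n^2)^{1/\ell}\right\rceil,\qquad\eta_i=1-i/\ell\quad(0\leq i\leq\ell),
\]
where we may assume that $n$ is large. Let $\rho_i(x)$ be the least positive integer $r$ with
\[
r\cdot|B(x,r)|\geq Q^i.
\]
Note that $\rho_0(x)=1$ and $\rho_\ell(x)\geq2n$.

The task of level $i$ is to descend from $x$ over a distance of about $\rho_i(x)$. Algorithm~\ref{alg:descend} first jumps to the best vertex of a small set that meets all balls of level $i-1$ inside the current ball. It then repeats the procedure of level $i-1$. Because of the jump, these recursive calls can only continue if their gains grow geometrically, and so there are few of them. The initial jump is a local version of the warm start of Aldous~\cite{Ald83}. Hitting sets for balls of increasing volume are familiar from distance oracles~\cite{TZ05}, and a recursive descent with long steps is used in~\cite{BL22} for local search in grids.

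\begin{algorithm}[htb]
\caption{$\textsc{Descend}(i,x)$}\label{alg:descend}
\begin{algorithmic}[1]
\STATE $r\leftarrow\rho_i(x)$
\IF{$r=1$}
\STATE Ask a direction query at $x$; halt if $x$ is a target, otherwise \textbf{return} the response
\ENDIF
\STATE $I\leftarrow\{u\in V: d(x,u)+\rho_{i-1}(u)\leq r-1\}$
\STATE Choose $Z\subseteq B(x,r-1)$ with $|Z|\leq Q\ln n+1$ that meets $B(u,\rho_{i-1}(u))$ for every $u\in I$\label{line:net}
\STATE $y\leftarrow\textsc{Jump}(x,Z,\eta_i,r,1/(2Q))$
\WHILE{$d(x,y)<r/2$}
\STATE $y\leftarrow\textsc{Descend}(i-1,y)$
\ENDWHILE
\RETURN $y$
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:descend}
$\textsc{Descend}(i,x)$ either detects a target or returns a vertex $y\in C_{\eta_i}(x)$ with $d(x,y)\geq\rho_i(x)/2$. Its loop makes at most $b=2+6\ell\log(2\ell Q)$ recursive calls.
\end{lemma}

\begin{proof}
We use induction on $i$. The case $r=1$ is clear, and it includes $i=0$. Let $r\geq2$ and $B=B(x,r-1)$. By the minimality of $r$ we have $(r-1)|B|<Q^i$. For $u\in I$ and $\rho=\rho_{i-1}(u)$ we have $\rho\leq r-1$, $B(u,\rho)\subseteq B$, and
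\[
\rho\cdot|B(u,\rho)|\geq Q^{i-1}>(r-1)|B|/Q.
\]
Therefore
\begin{equation}\label{eq:inner}
|B(u,\rho)|>\frac{|B|}{Q}\qquad\text{and}\qquad\rho>\frac{r-1}{Q}\geq\frac r{2Q}.
\end{equation}
By the first inequality, for any collection of these balls, some vertex of $B$ lies in more than a $1/Q$ fraction of them. So the greedy algorithm finds a set $Z$ as required in line~\ref{line:net}.

Let $y_0,y_1,\ldots$ be the successive values of $y$. Write $\sigma=\sigma_{x,\eta_i}$, $\;r_t=\rho_{i-1}(y_t)$, and $P_t=\sigma(y_0)-\sigma(y_t)$. Since $\eta_{i-1}=\eta_i+1/\ell$, the induction hypothesis and~\eqref{eq:gain} give
\begin{equation}\label{eq:progress}
P_{t+1}\geq P_t+\frac{r_t}{2\ell}.
\end{equation}
Together with~\eqref{eq:jump}, this shows that $\sigma(y_t)\leq\sigma(y_0)\leq0$. Hence a returned vertex has the claimed properties.

It remains to bound the number of calls. We claim that, whenever $d(x,y_t)<r/2$,
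\begin{equation}\label{eq:three}
P_t<\frac r2,\qquad r_t\geq\frac r{2Q},\qquad P_t\leq3r_t.
\end{equation}
The first inequality holds because $P_t\leq-\sigma(y_t)\leq f(x)-f(y_t)\leq d(x,y_t)$. If $y_t\notin I$, then $r_t\geq r-d(x,y_t)>r/2$, and the other two follow. If $y_t\in I$, then the second one follows from~\eqref{eq:inner}. Moreover, some $z\in Z$ has $d(y_t,z)\leq r_t$. By~\eqref{eq:jump} and~\eqref{eq:lip},
\[
\sigma(y_0)\leq\sigma(z)+\frac r{2Q}\leq\sigma(y_t)+2r_t+\frac r{2Q}\leq\sigma(y_t)+3r_t,
\]
which is the third inequality.

Suppose that the loop makes a call from $y_t$, where $t\geq1$. By~\eqref{eq:progress} and~\eqref{eq:three}, we have $P_1\geq r/(4\ell Q)$, and each further call multiplies $P$ by at least $1+1/(6\ell)$. Since $P_t<r/2$,
\[
2^{(t-1)/(6\ell)}\leq\left(1+\frac1{6\ell}\right)^{t-1}<2\ell Q.
\]
Thus the number $t+1$ of calls made so far is at most $b$.
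\end{proof}

\begin{theorem}\label{thm:subpoly}
In every unweighted graph and for every non-empty target set, a target can be detected with high probability using $2^{O(\sqrt{\log n\,\log\log n})}$ direction and edge-direction queries. The algorithm runs in polynomial time.
\end{theorem}

\begin{proof}
Run $\textsc{Descend}(\ell,x)$ from any vertex $x$. No vertex lies at distance $\rho_\ell(x)/2\geq n$ or more from $x$, so by Lemma~\ref{lem:descend} the procedure detects a target. There are at most $2b^\ell$ calls in total, where $b=O(\log n)$. Apart from its recursive calls, each call takes polynomial time and $O(Q^3\log^2n)$ queries. Both $\ell\log b$ and $\log Q$ are $O(\sqrt{\log n\log\log n})$.
\end{proof}

Edge-direction queries are needed only because of ties. In the second part of the next corollary, ties are broken as in~\cite[Section~3.1]{DMS19}.

\begin{corollary}
If every vertex outside $T$ has a unique correct direction, then Theorem~\ref{thm:subpoly} holds with direction queries alone. If every direction query returns a uniformly random correct direction, independently of the past, then $\Delta\cdot2^{O(\sqrt{\log n\,\log\log n})}$ direction queries suffice.
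\end{corollary}

\begin{proof}
In the first case, one direction query at $v$ answers every edge-direction query $(v,u)$. In the second case, $O(\Delta\log n)$ direction queries at $v$ return all correct directions with probability at least $1-n^{-3}$.
\end{proof}

\subsection{Upper Bound for Planar Graphs}

We use the following form of the planar separator theorem~\cite[proof of Lemma~2]{LT79}. For every rooted spanning tree of a connected planar graph and every vertex set $S$, there are two tree paths starting at the root whose deletion leaves no component with more than $2|S|/3$ vertices of $S$. As in~\cite{Tho04}, we apply it to a shortest-path tree and represent the two paths by a few evenly spaced vertices. The overall scheme is the divide-and-conquer approach to local search of~\cite{LTT89}, with cones in place of exact minimization over the separator.

\begin{theorem}\label{thm:planar}
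In every unweighted planar graph and for every non-empty target set, a target can be detected with high probability using $O(\log^9n)$ direction and edge-direction queries.
\end{theorem}

\begin{proof}
Let $1/\gamma=(\lfloor\log_{3/2}n\rfloor+1)(\lfloor\log n\rfloor+1)$. We maintain a vertex $x$, a number $\eta\leq1$, and a set $X$ of deleted vertices such that $C_\eta(x)\cap X=\emptyset$. Let $S$ be the component of $G-X$ that contains $x$. Initially $x$ is arbitrary, $\eta=0$, and $X=\emptyset$. All distances refer to $G$.

In each phase we choose two shortest paths of $G$ that separate $S$ as above, and let $U$ be the set of their vertices in $S$. We then perform rounds with $r=n,n/2,n/4,\ldots$, as long as $r\geq1$. These rounds maintain $x\in S$ and
\[
C_\eta(x)\cap U\subseteq B(x,r).
\]
The set $U\cap B(x,r)$ lies on two subpaths of length at most $2r$. So it has a subset $Z$ of size $O(1/\gamma)$ such that each of its vertices is within distance $\gamma r/8$ of $Z$. Let $y=\textsc{Jump}(x,Z,\eta,r,\gamma/4)$ and $\sigma=\sigma_{x,\eta}$. Then $y\in S$ and $C_{\eta+\gamma}(y)\subseteq C_\eta(x)$. Hence every $z\in C_{\eta+\gamma}(y)\cap U$ lies in $B(x,r)$, and \eqref{eq:lip}--\eqref{eq:jump} give
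\[
\sigma(y)-\gamma r/2\leq\sigma(z)\leq\sigma(y)-\gamma\,d(y,z).
\]
Thus $d(y,z)\leq r/2$, and we may replace $(x,\eta,r)$ by $(y,\eta+\gamma,r/2)$.

Once $r<1$, we have $C_\eta(x)\cap U\subseteq\{x\}$, and we ask a direction query at $x$. If $x$ is not a target, the response $u$ satisfies $u\in C_\eta(u)\subseteq C_\eta(x)\setminus\{x\}$. Therefore $C_\eta(u)$ avoids $X\cup U$. Moreover $u\in S$, since $u$ is adjacent to $x$ and not in $X$. We end the phase by replacing $x$ by $u$ and $X$ by $X\cup U$. The new component has at most $2|S|/3$ vertices.

Since $S$ is never empty, a target is detected within $\lfloor\log_{3/2}n\rfloor+1$ phases. So there are at most $1/\gamma$ rounds, and $\eta$ never exceeds $1$. Each round uses $O(\gamma^{-3}\log n)$ queries, which gives $O(\gamma^{-4}\log n)=O(\log^9n)$ in total.
\end{proof}

\section{Conclusions}

When responses direct to the nearest target, binary search extends to many targets in every graph. With arbitrary weights its cost is $\Theta(k\log n)$ for a polynomial range of $k$. In unweighted graphs, randomization and edge-direction queries reduce the cost to $2^{(\log n)^{1/2+o(1)}}$ for any number of targets, and the exponent $1/2$ cannot be improved.

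Three questions remain open. First, the exponents in Theorems~\ref{thm:lb-unweighted} and~\ref{thm:subpoly} differ by a factor of $\sqrt{\log\log n}$. Second, we do not know whether $n^{o(1)}$ queries suffice in unweighted graphs when only direction queries are available and ties are broken adversarially. Our algorithm does not cover this case, because the adversary can conceal the increments sampled in Lemma~\ref{lem:estimate}. Third, the algorithm of Theorem~\ref{thm:family} enumerates all candidate target sets. Can a target be detected with $(k\log n)^{O(1)}$ direction queries in time polynomial in both $n$ and $k$?

\end{document}
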